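\documentclass[aps,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\varphi}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\pP}{\mathsf{P}}

\begin{document}

\title{Finite-Energy Magnetic Monopoles from Global Monopoles with a
Kalb-Ramond Field and a Dynamical Dilaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a self-gravitating global monopole, coupled to Maxwell,
Kalb-Ramond and dilaton fields, can carry a Kalb-Ramond charge $\varsigma$
with finite core energy. It must have a magnetic charge $g$, its dilaton cannot
be constant, and the dilaton coupling $\gamma$ must exceed the string value $1$.
Conversely, for every $\gamma>1$ and every scalar self-coupling we prove that
such monopoles exist, from the core to infinity, when the symmetry-breaking
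scale and the dilaton mass are small in Planck units. At infinite self-coupling
and zero dilaton mass we classify them. One is known in closed form and has
$g^2(1-\gamma^{-2})=2\varsigma^2$. For $\gamma^2\le5/4$ it has the least
magnetic charge compatible with $\varsigma$; for $\gamma^2>5/4$ infinitely many
monopoles share its charges.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Searches for magnetic monopoles continue at the LHC and elsewhere~\cite{mitsou}.
Their interpretation calls for models in which the charge and the mass of a
monopole can be calculated. Here we carry out this calculation for monopoles
whose magnetic charge is tied to the charge of a Kalb-Ramond (KR) axion.

Dirac's monopole~\cite{dirac} has a quantised charge but infinite energy. The
monopole of 't~Hooft and Polyakov~\cite{hp} has finite energy but needs a
non-Abelian gauge group. If the broken symmetry is global one obtains the
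monopole of Barriola and Vilenkin~\cite{bv}, which has no magnetic charge.

Mavromatos and Sarkar (MS)~\cite{ms} added to the global monopole a Maxwell
field, a KR field and a dilaton with coupling $\gamma$. Holding the dilaton
constant, they argued that a KR charge $\varsigma$ induces a magnetic charge
$g=\sqrt2\,\varsigma$. Their analysis was confined to small and large radii, and
an interpolating solution was assumed to exist. Later work attached a de Sitter
core to an exterior solution~\cite{ms2,mst}. To our knowledge no solution of
their model with both charges has been shown to exist at all radii.

We shall keep the dilaton dynamical and require finite energy in the core. For
static, spherically symmetric fields with no electric field, we prove the
following.
\begin{itemize}
\item[(I)] A non-zero KR charge forces $g\neq0$ and $|\gamma|>1$. This holds for
every self-coupling $\lambda$ of the scalar triplet and every dilaton mass $\mu$.
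\item[(II)] For $\gamma\ne0$ a constant dilaton forces $g=\varsigma=0$. The
string-inspired configuration of \cite{ms} therefore cannot be completed to an
exact solution.
\item[(III)] For $|\gamma|>1$, $\lambda=\infty$ and $\mu=0$, the monopoles of
given $g$ form a single curve, whose shape changes at $\gamma^2=5/4$. At one end
lies an explicit solution with $g^2(1-\gamma^{-2})=2\varsigma^2$. The MS relation
is its limit as $\gamma\to\infty$.
\item[(IV)] Each of these monopoles persists for \emph{every} $\lambda>0$, and
with a massive dilaton, if the symmetry-breaking scale and $\mu|g|$ are small in
Planck units.
\end{itemize}
Thus $|\gamma|>1$ is the exact condition for the model to contain finite-energy
KR monopoles. No matching surface or short-distance cut-off is used. The centre
remains a curvature singularity, as it is for extremal dilaton black holes.

In Sec.~\ref{s2} we review the earlier solutions and the methods that we borrow.
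Section~\ref{s3} introduces the model, proves (I)--(IV), and obtains the masses
and the allowed charges. Section~\ref{s4} discusses the consequences for
experiment and the limits of the analysis.

\section{The Global, Dilatonic and Kalb-Ramond monopole solutions}\label{s2}

\subsection{The $O(3)$ Global Monopole}

A hedgehog of a scalar triplet with vacuum value $\eta$ has an energy density
$\eta^2/r^2$ at large radius $r$. Gravity converts the resulting linear
divergence into a fractional deficit $\Delta=8\pi G_N\eta^2$ of solid
angle~\cite{bv}. The remaining mass parameter is negative, of order
$\eta/\sqrt\lambda$~\cite{hl}. Black holes inside weakly gravitating monopoles
were studied perturbatively in \cite{kt}.

\subsection{Dilatonic Monopoles}

A dilaton which diverges at the centre can make the energy of an Abelian magnetic
pole finite. With gravity, the resulting object is the extremal dilaton black
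hole~\cite{ghs}. It has a singular core of zero area and saturates a Bogomol'nyi
bound~\cite{bps}. Massive dilatons were considered in \cite{massive}, and
solutions with an axion-photon coupling in \cite{stw,sur}.

We use the harmonic radial coordinate of Bronnikov~\cite{bron}. The second paper
in \cite{bron} gives a general method for producing special solutions with
proportional charges. At $\eta=0$ our explicit solution (\ref{exact}) belongs to
that class, so we claim no novelty for its form. Phase planes like the one in
Sec.~\ref{sinf} occur in dilaton-axion cosmology~\cite{cosmo}. The change from a
monotone to a spiralling solution curve parallels that found by Joseph and
Lundgren~\cite{jl} for the Gelfand equation, and our proof of monotonicity adapts
a standard argument for travelling fronts~\cite{kpp}.

\subsection{The Kalb-Ramond Monopole and its Regularisations}

The configuration of \cite{ms} has a core of Reissner-Nordstr\"om type, and its
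mass was estimated with a bag model. In \cite{ms2} this core was replaced by a de
Sitter region through junction conditions, while the exterior dilaton stayed
constant. The most recent treatment~\cite{mst} lets the dilaton vary and uses
Born-Infeld electrodynamics. Its solutions are obtained by matching approximate
interior and exterior fields, and partly numerically. Its purely magnetic branch
carries dilaton charge, and the KR axion enters through a dyonic branch. We
return to the Maxwell theory and to the purely magnetic monopoles with KR charge
of \cite{ms}.

\section{The Model and its Monopoles}\label{s3}

\subsection{A Global Monopole with Kalb-Ramond Axion and Dilaton}

We take the Lagrangian of \cite{ms}, written in terms of the axion $b$ dual to
the KR field, with a quadratic dilaton potential:
\begin{align}
L=|\det g_{\mu\nu}|^{1/2}\Big\{&-\mathcal R+\tfrac12\partial_\mu\chi^a\partial^\mu\chi^a
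-\tfrac{\lambda}{4}(\chi^a\chi^a-\eta^2)^2
+\tfrac12\partial_\mu\Phi\,\partial^\mu\Phi-\tfrac12\mu^2\Phi^2\nonumber\\
&+\tfrac12e^{2\gamma\Phi}\partial_\mu b\,\partial^\mu b
-\tfrac14e^{-\gamma\Phi}F_{\mu\nu}F^{\mu\nu}\Big\}.\label{lag}
\end{align}
The signature is $(+,-,-,-)$ and $16\pi G_N=1$, so the Planck mass is
$M_P=G_N^{-1/2}=4\sqrt\pi$. String theory has
$\gamma=1$.\footnote{In \cite{ms} the field equations are analysed with
$8\pi G_N=1$. Reading the dilaton coupling in those units would give
$\gamma=1/\sqrt2$ in ours. Result I excludes both values.}
Using $\Phi\to-\Phi$ we take $\gamma\ge0$. We allow $\mu\geq0$ and put
\be
\Delta=\eta^2/2\in(0,1),\qquad k=\sqrt{1-\Delta},\qquad m^2=\lambda\eta^2 .
\ee
By $\lambda=\infty$ we mean the sigma model in which $\chi^a\chi^a=\eta^2$.

\subsection{Reduction of the Model Equations: Ans\"atze}

Let $\hat x^a$ be the radial unit vector. We write
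\begin{gather}
ds^2=e^{2U}dt^2-e^{-2U}\big(R^4d\tau^2+R^2d\Omega^2\big),\label{metric}\\
\chi^a=\eta f\,\hat x^a,\qquad \Phi=2\vp,\qquad F_{\theta\phi}=g\sin\theta ,
\nonumber
\end{gather}
where $U,R,f,\vp,b$ depend on $\tau$. Infinity is at $\tau=0$, and $\tau$
increases inwards. The area radius is $r=Re^{-U}$, and the outward proper
distance obeys $dl=-rR\,d\tau$. Maxwell's equations hold identically. With a dot
for $d/d\tau$, the axion equation integrates to
\be
\dot b=-\varsigma\,e^{-4\gamma\vp},
\ee
which defines the KR charge. We abbreviate
\be
p=\tfrac12|g|e^{U-\gamma\vp},\qquad q=\tfrac12|\varsigma|e^{-2\gamma\vp},\qquad
w=r^2\big[\tfrac14\Delta m^2(1-f^2)^2+\mu^2\vp^2\big],\label{pqw}
\ee
and $u=-\dot U$, $v=\dot\vp$, $K=-\dot R/R$. The remaining field equations are
\begin{align}
\ddot U&=p^2-R^2w,\label{eU}\\
\ddot\vp&=-\gamma p^2+2\gamma q^2+\mu^2R^2r^2\vp,\label{eP}\\
-\dot K&=R^2(1-\Delta f^2-2w),\label{eR}\\
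\ddot f&=R^2f\,[\,2-m^2r^2(1-f^2)\,],\label{ef}\\
K^2-u^2&=v^2+\tfrac12\Delta\dot f^2+q^2-p^2+R^2(1-\Delta f^2-w).\label{con}
\end{align}
The first four are the Euler-Lagrange equations of
\[
u^2+v^2+\tfrac12\Delta\dot f^2-K^2+p^2-q^2-R^2(1-\Delta f^2-w).
\]
The radial Einstein equation (\ref{con}) says that the conserved energy of this
one-dimensional system vanishes. For $\lambda=\infty$ one sets $f=1$, and omits
(\ref{ef}) and the first term of $w$.

A solution has a \emph{conical infinity} if
\be
U\to0,\quad\vp\to0,\quad f\to1,\quad r\to\infty,\quad
\frac{dr}{dl}=\frac{K-u}{R}\to k\qquad(\tau\to0),\label{inf}
\ee
and $u$ has a finite limit there. Its Komar mass is then $M=16\pi u(0)$. Continue
the solution to its maximal interval $0<\tau<\tau_*$. The integral of
$T^t{}_t|\det g_{\mu\nu}|^{1/2}$ over the interior of the sphere $\tau=\tau_1$ is
\be
\mathcal E=8\pi\int_{\tau_1}^{\tau_*}
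\big[v^2+p^2+q^2+\tfrac12\Delta\dot f^2+R^2(\Delta f^2+w)\big]d\tau .\label{energy}
\ee
We call the solution a \emph{finite-energy monopole} if $\mathcal E<\infty$ for
$\tau_1>0$. Nothing else is assumed about the core. The divergence of
$\mathcal E$ as $\tau_1\to0$ is common to all global monopoles and is represented
by the deficit $\Delta$.

\subsection{Necessary Conditions: Asymptotic analysis}

\subsubsection{Small $r$ analysis}

\noindent\textbf{Result I.} \emph{Let $0<\lambda\le\infty$ and $\mu\ge0$. If a
finite-energy monopole has $\varsigma\ne0$, then $g\neq0$ and $\gamma>1$.
Moreover $\tau_*=\infty$, and at the core $\vp\to+\infty$ while
$r,R,p,q,u,v,K\to0$.}

The proof has four steps. In it, ``integrable'' means integrable near $\tau_*$.

\emph{(a) Limits at the core.} Put $N=K-u=-\dot r/r$. From (\ref{eU}), (\ref{eR})
and (\ref{con}),
\be
\dot N=p^2-R^2(1-\Delta f^2-w)=-N(N+2u)+v^2+q^2+\tfrac12\Delta\dot f^2 .\label{eN}
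\ee
Define $\rho$ by $d\rho=-R^2d\tau$. Then $dr/d\rho=rN/R^2$, and
\be
\frac{d}{d\tau}\frac{dr}{d\rho}=\frac r{R^2}\big(v^2+q^2+\tfrac12\Delta\dot f^2\big)\ge0 .
\ee
At infinity $dr/d\rho\to k>0$. Hence $N>0$, and $r$ is an increasing concave
function of $\rho$. In particular $r$ is bounded near the core.

By (\ref{eU}) and (\ref{energy}), $u$ has a finite limit at $\tau_*$. By
(\ref{eR}), $\dot K+R^2$ is integrable. Since $K>u$ is bounded below, $R^2$ is
integrable and $K$ has a finite limit. If $\tau_*$ were finite, $U$ and $\ln R$
would stay bounded, and so would $\vp$ and $f$, whose derivatives are square
integrable. All second derivatives would then be bounded and the solution would
extend. So $\tau_*=\infty$.

We also have $|f|\le1$. Otherwise, by (\ref{inf}), there is a point where $|f|>1$
and $|f|$ increases with $\tau$. By (\ref{ef}), $|f|$ is convex from there on,
and $\dot f^2$ is not integrable.

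Since $\mu^2r^2|\vp|\le w+\mu^2r^2$, the right side of (\ref{eP}) is integrable.
Thus $v$ has a limit, which is zero because $v^2$ is integrable. Each of $p,q,R$
is square integrable, and either vanishes identically or has a bounded
logarithmic derivative. They therefore tend to zero. As $\varsigma\ne0$, the
limit $q\to0$ requires $\gamma>0$ and $\vp\to+\infty$. For large $\tau$ we then
have
\be
v=\int_\tau^\infty\big(\gamma p^2-2\gamma q^2-\mu^2R^2r^2\vp\big)
\le\gamma\int_\tau^\infty p^2 .\label{vint}
\ee
If $p$ vanished or decayed exponentially, $\vp$ would be bounded above. Hence
$g\ne0$. Since $\dot p/p\to-u(\infty)$ and $p\to0$, we also get $u\to0$. The
right side of (\ref{con}) is integrable, so $K\to0$.

From now on we take $\rho=\int_\tau^\infty R^2$ and put
$\hat p=p/R=|g|e^{-\gamma\vp}/2r$. Integration of (\ref{eN}) gives
$0<N=\int_0^\rho(1-\Delta f^2-w-\hat p^2)\,d\rho$, and so
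\be
\int_0^\rho\hat p^2\,d\rho\le\rho .\label{avg}
\ee

\emph{(b) The function $w$ tends to zero.} Suppose that $r$ had a positive limit.
Then $\hat p\to0$, and for large $\tau$
\[
-\frac d{d\tau}\ln\frac{r^2}R=K-2u=\int_\tau^\infty R^2(1-\Delta f^2-2\hat p^2)>0 .
\]
This is impossible, since $r^2/R\to\infty$. So $r\to0$, which proves $w\to0$ when
$\mu=0$.

For $\mu>0$ we must also show that $r\vp\to0$. Put $h=\mu^2r^2\vp/\gamma$, so that
\[
dv/d\rho\le\gamma(\hat p^2-h),\qquad d\vp/d\rho=-v/R^2 .
\]
Take a point $\rho_1$ with $\vp>0$ and $\hat p\le1$, and label values there by a
subscript $1$. We claim that $h_1\le16\hat p_1$.

Suppose first that $v_1\le0$. If $h_1>\hat p_1^2$, then $v$ is negative just
outside $\rho_1$. While it is negative, $\vp$, $r$ and $h$ increase outwards and
$\hat p$ decreases, so $v$ stays negative. This contradicts $\vp\to0$ at
infinity. Hence $h_1\le\hat p_1^2$.

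Suppose next that $v_1>0$. Let $(\rho_2,\rho_1]$ be the maximal interval ending at
$\rho_1$ on which $v>0$. Then $v\to0$ at $\rho_2$, also if $\rho_2=0$, and so
$\int h\,d\rho\le\int\hat p^2d\rho$ over this interval. On it $\vp\ge\vp_1$, and
concavity gives $r\ge r_1\rho/\rho_1$. Thus $h\ge h_1(\rho/\rho_1)^2$ and
$\hat p\le\hat p_1\rho_1/\rho$. If $\rho_2\ge\rho_1/2$ we get
$h_1/4\le4\hat p_1^2$. If $\rho_2<\rho_1/2$ we use (\ref{avg}) for
$\rho<\hat p_1\rho_1$ and the pointwise bound elsewhere, and get
$h_1\rho_1/8\le2\hat p_1\rho_1$. The claim follows.

Near the core, therefore, either $\hat p>1$ and $re^{\gamma\vp}$ is bounded, or
$r^3\vp\,e^{\gamma\vp}$ is bounded. In both cases $r\vp\to0$.

\emph{(c) The potentials are negligible compared with the axion.} The derivative
of $\ln\hat p$ is $N-\gamma v$, which tends to zero. By (\ref{eN}) and
(\ref{eP}), for large $\tau$,
\[
\frac{d^2}{d\tau^2}\ln\hat p\le R^2\big[(1+\gamma^2)\hat p^2-k^2+w\big].
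\]
So $\ln\hat p$ is eventually concave wherever $(1+\gamma^2)\hat p^2<k^2/2$. A
negative derivative at such a point could never return to zero. Hence $\hat p$ is
bounded below by a positive constant near the core.

It follows that $R^2w=p^2w/\hat p^2=o(p^2)$. Then (\ref{eU}) and (\ref{vint})
give $u\ge\frac12\int_\tau^\infty p^2\ge v/2\gamma$, and so
$U\le{\rm const}-\vp/2\gamma$. Consequently
\be
\frac{R^2w}{q^2}=\frac{g^4}{4\varsigma^2\hat p^4}\,e^{2U}\frac w{r^2}
\le{\rm const}\;e^{-\vp/\gamma}(1+\vp^2)\to0 .\label{negl}
\ee

\emph{(d) The threshold.} Suppose that $\gamma\le1$. By (\ref{negl}), for large
$\tau$,
\be
\frac d{d\tau}\ln\frac qp=u-\gamma v
=\int_\tau^\infty\big[(1-\gamma^2)p^2+2\gamma^2q^2+\gamma\mu^2R^2r^2\vp-R^2w\big]
\ge\gamma^2\int_\tau^\infty q^2 .
\ee
So $q/p$ eventually increases and exceeds some $z>0$. By (\ref{vint}) the last
expression is then at least $\gamma z^2v$. Since $\vp\to\infty$, we obtain
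$q/p\to\infty$. But then (\ref{vint}) makes $v$ negative for large $\tau$, which
contradicts $\vp\to\infty$. This proves Result I.

\subsubsection{Large $r$ analysis}

\noindent\textbf{Result II.} \emph{Let $\gamma\ne0$ and $0<\lambda\le\infty$. If a
solution has a conical infinity, and $\Phi=0$ outside some sphere, then
$g=\varsigma=0$.}

No condition on the core is needed here. The dilaton potential may be any
function that vanishes together with its derivative at $\Phi=0$, since it drops
out.

With $\vp=0$, Eq.~(\ref{eP}) reads
\be
g^2e^{2U}=2\varsigma^2 .\label{frozen}
\ee
If $g=0$ we are done. Otherwise $U=0$, and (\ref{eU}) gives $g^2=4r^2w$. This is
impossible for $\lambda=\infty$. For finite $\lambda$ it gives $f^2=1-c/r^2$ with
a constant $c\neq0$. Using also (\ref{ef}), we find
\[
r^2\frac{df}{dl}=\frac c{rf}\frac{dr}{dl}\to0,\qquad
\frac d{dl}\Big(r^2\frac{df}{dl}\Big)=(2-m^2c)f .
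\]
These require $m^2c=2$ and then $df/dl=0$, which contradicts $c\ne0$. This proves
Result II.

At infinity (\ref{frozen}) is the MS relation. The obstruction comes from the
factor $e^{2U}$, which is missing in \cite{ms}.\footnote{In the notation of
\cite{ms}, $g_{tt}=B$, $g_{rr}=-A$ and $\mathcal B^r=g/(r^2\sqrt{AB})$. Then
$\frac14F_{\mu\nu}F^{\mu\nu}=\frac12AB(\mathcal B^r)^2$, whereas
$\frac12A(\mathcal B^r)^2$ is used there.} A constant dilaton can thus only be an
approximation for regions of nearly constant redshift.

\subsection{The Interpolating Solutions for $\lambda=\infty$ and $\mu=0$}\label{sinf}

Here $w=0$, and $\Delta\in(0,1)$ is arbitrary. Consider a finite-energy monopole
with $\varsigma\ne0$, so that $\gamma>1$. By (\ref{eR}), $K^2-k^2R^2$ is constant,
and by Result I it vanishes. Together with (\ref{inf}) and (\ref{con}) this gives
\be
R=\frac1{k\tau},\qquad u^2+v^2+q^2=p^2 .\label{null}
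\ee
Put $(X,Y,Z)=(u,v,q)/p$, so that $Z=(1-X^2-Y^2)^{1/2}$. Let $ds=p\,d\tau$, with a
prime for $d/ds$, and write $S=X+\gamma Y$, $D=X-\gamma Y$. Then $p'=-Sp$, and
(\ref{eU}), (\ref{eP}) become a flow on the unit disc:
\be
X'=-1+XS,\qquad Y'=-\gamma+2\gamma Z^2+YS,\qquad Z'=ZD .\label{flow}
\ee
The initial point of the orbit, at $\tau=0$, fixes the charge ratio and the mass:
\be
|\varsigma|=|g|\,Z,\qquad M=8\pi|g|\,X .\label{data}
\ee

Finite energy is equivalent to $X>0$ for all $s\ge0$. Indeed, for a finite-energy
monopole $u=\int_\tau^\infty p^2>0$, and $s\to\infty$ because $p\to0$ while $S$ is
bounded. Conversely, let an orbit stay in $X>0$. Then $\dot u=-p^2$ gives
$\int p^2d\tau\le u(0)$. Since $\int p\,d\tau=\infty$, the range of $\tau$ is
infinite. By (\ref{null}) the energy is finite and (\ref{inf}) holds.

The fixed points with $X\ge0$ are
\be
\pE=\frac{(1,\gamma)}{\sqrt{1+\gamma^2}},\qquad
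\pL=\frac{(1,\gamma^{-1})}{\sqrt2},\qquad\text{with}\quad
Z(\pL)=z_L\equiv\sqrt{\frac{1-\gamma^{-2}}2}\, .
\ee
The point $\pE$ lies on the invariant circle $Z=0$ and represents the extremal
dilaton black hole. Its eigenvalues are $\sqrt{1+\gamma^2}$ along the circle and
$2(1-\gamma^2)/\sqrt{1+\gamma^2}$ across it. It is therefore a saddle. Its
unstable orbits run along the circle to $-\pE$, and exactly one orbit $\mathcal C$
of the open disc converges to it. The point $\pL$ is a source, with eigenvalues
\be
\big(1\pm\sqrt{5-4\gamma^2}\,\big)/\sqrt2 .\label{eig}
\ee
At $\pL$ the equations integrate in closed form. With
$\mathcal H=1+|g|/(\sqrt2\,kR)$,
\begin{gather}
ds^2=\frac{dt^2}{\mathcal H}-\mathcal H\Big(\frac{dR^2}{k^2}+R^2d\Omega^2\Big),\qquad
e^{\gamma\Phi}=\mathcal H,\qquad b=-\frac{\varsigma}{kR\,\mathcal H},\label{exact}\\
g^2\,(1-\gamma^{-2})=2\varsigma^2 .\label{lock}
\end{gather}
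We call this the \emph{locked} monopole. As $\gamma\to\infty$ its dilaton tends to
zero, and (\ref{lock}) becomes $|g|=\sqrt2|\varsigma|$.

\medskip
\noindent\textbf{Result III.} \emph{Let $\gamma>1$, $\lambda=\infty$, $\mu=0$ and
$g\neq0$. Up to $b\to\pm b+{\rm const}$, the finite-energy monopoles with
$\varsigma\ne0$ correspond one-to-one to the points of
$\Gamma=\mathcal C\cup\{\pL\}$, and $\mathcal C$ runs from $\pL$ to $\pE$. There is
a number $z_*(\gamma)$ such that a monopole with charges $g$ and $\varsigma\neq0$
exists if and only if $|\varsigma|\le z_*|g|$.}
\begin{itemize}
\item[(i)] \emph{If $\gamma^2\le5/4$, then $z_*=z_L$, and the monopole is
determined by its charges.}
\item[(ii)] \emph{If $\gamma^2>5/4$, then $z_L<z_*<\sqrt2\,z_L$, and infinitely
many monopoles satisfy (\ref{lock}).}
\end{itemize}

To prove this, note that $X'=-1$ on $X=0$. The region $X>0$ is therefore
invariant under the backward flow, and it contains $\mathcal C$. The divergence
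of $(X',Y')/Z$ equals $2X/Z$, so by Dulac's criterion the region contains no
periodic orbit.

Consider a forward or backward half-orbit which stays in $X>0$. Its limit set is
invariant and so avoids $X=0$. By the Poincar\'e-Bendixson theorem~\cite{teschl}
it is a fixed point, a periodic orbit, or a union of fixed points and orbits
connecting them. A limit set containing the source $\pL$ equals $\{\pL\}$, and
$\pE$ has no homoclinic orbit. Hence the limit set is $\{\pE\}$ or $\{\pL\}$. In
the forward direction this says that the admissible initial points are exactly
those of $\Gamma$. In the backward direction it says that $\mathcal C$ starts at
$\pL$. Since $\Gamma$ is connected and $\Gamma\cup\{\pE\}$ is compact,
$Z(\Gamma)=(0,z_*]$ for some $z_*\ge z_L$.

In the open disc $S<\sqrt{1+\gamma^2}$, so $X'<0$ wherever
$0<X\le(1+\gamma^2)^{-1/2}$. An orbit through such a point cannot converge to
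$\pE$. Therefore
\be
X>(1+\gamma^2)^{-1/2}\quad\text{on }\Gamma .\label{Xbound}
\ee
Where $Z$ is maximal on $\Gamma$ we have $D=0$. Hence
$z_*^2=1-X^2(1+\gamma^{-2})<1-\gamma^{-2}=2z_L^2$.

If $\gamma^2>5/4$, then $\pL$ is a focus by (\ref{eig}). The orbit $\mathcal C$
winds around it infinitely often, and $Z-z_L$ changes sign infinitely often. This
proves (ii).

For (i), put $\delta=\ln(z_L/Z)$ along $\mathcal C$, so that $\delta'=-D$ is
bounded. From (\ref{flow}),
\be
S'=S^2-2-(\gamma^2-1)(1-e^{-2\delta}),\qquad
\delta''=S\delta'-(\gamma^2-1)(1-e^{-2\delta}).
\ee
As $s\to\infty$ we have $\delta\to\infty$ and $S\to\sqrt{1+\gamma^2}>\sqrt2$. Let
$(s_0,\infty)$ be the maximal half-line on which $\delta>0$. There $S$ can cross
$\sqrt2$ only downwards, and $\delta'$ can cross zero only downwards. So
$S>\sqrt2$ and $\delta'>0$ on the whole half-line. For $\gamma^2\le5/4$ it follows
that $\delta''\ge\sqrt2\,\delta'-\delta/2$, that is,
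\[
\big(\delta'-\delta/\sqrt2\big)'\ge\big(\delta'-\delta/\sqrt2\big)/\sqrt2 .
\]
If $s_0$ were finite, the bracket would be non-negative at $s_0$ and hence
afterwards. Then $\delta'\ge\delta/\sqrt2\to\infty$, which is impossible. So
$s_0=-\infty$, and $Z$ decreases strictly from $z_L$ to $0$ along $\mathcal C$.
This proves (i).

\subsection{The Interpolating Solutions for finite $\lambda$ and a massive Dilaton}

We now restore the triplet profile and the dilaton mass. The small parameter is
\be
\epsilon=\Delta+\mu|g| .
\ee

\noindent\textbf{Result IV.} \emph{Let $\gamma>1$ and $\pP\in\Gamma$, or let
$\gamma\ge1$ and $\pP=\pE$. There are $\epsilon_0,C>0$, depending only on $\gamma$
and $\pP$, with the following property. For every $0<\lambda\le\infty$, and all
$g\ne0$, $\eta>0$, $\mu\ge0$ with $\epsilon\le\epsilon_0$, there is a
finite-energy monopole with magnetic charge $g$ such that}
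\be
\Big|\,\frac{|\varsigma|}{|g|}-Z(\pP)\Big|\le C\epsilon\,Z(\pP),\qquad
\big|M-8\pi|g|X(\pP)\big|\le C\Big(\epsilon|g|+\frac\eta{\sqrt\lambda}\Big).
\label{persist}
\ee
\emph{For finite $\lambda$ it has $0\le f\le1$, and $f\to0$ at the core.}

We shall use the Schauder-Tychonoff theorem~\cite{tych}: a continuous map of a
non-empty closed convex subset of a Fr\'echet space into a compact part of itself
has a fixed point. Measuring lengths in units of $|g|/2$, we may assume that
$|g|=2$ and $\Delta,\mu\le\epsilon$. Below, $c$ and $C$ are positive constants
which depend only on $\gamma$ and $\pP$, and in particular not on $m$. We treat
finite $\lambda$. For $\lambda=\infty$ one sets $f=1$ and omits the steps that
concern $f$.

\subsubsection{The background and its linearisation}

Let $U_0,\vp_0,p_0,q_0$ be the solution of Sec.~\ref{sinf} which starts at $\pP$.
As functions of $\tau$ they do not depend on $\Delta$. Put $n=1/2$ if $\pP=\pL$,
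and $n=\gamma^2/(1+\gamma^2)$ otherwise, so that $1/2\le n<1$. Then
\be
q_0\le p_0\le \frac C{1+\tau},\qquad |U_0+(1-n)\ln(1+\tau)|\le C .\label{bg}
\ee
If $\pP\ne\pL$ we have in addition, for some $\kappa>0$,
\be
(1+\gamma^2)\tau^2p_0^2\to1,\qquad q_0^2=O(\tau^{-2-\kappa}).\label{bg2}
\ee
For $\pL$, (\ref{bg}) is read off from (\ref{exact}). In the other cases both
statements follow from $d(1/p_0)/d\tau=S$ and $(U_0-(1-n)\ln p_0)'=(1-n)S-X$.
The last expression vanishes at $\pE$, and convergence to the saddle $\pE$ is
exponential in $s$.

We need an elementary fact. For real $a\ne0$ and bounded continuous $j$, the
equation
\be
\tau^2\ddot\xi-a\xi=j\label{euler}
\ee
has a unique bounded solution on $(0,\infty)$. Both $\xi$ and $\tau\dot\xi$ are
convolutions of $j$, in the variable $\ln\tau$, with exponentially decaying
kernels. This holds because the roots of $\nu(\nu-1)=a$ are off the imaginary
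axis.

For bounded continuous $j_1,j_2$ consider the linear system
\begin{align}
\ddot x&=(1+\gamma^2)p_0^2(2x+j_1)-2\gamma^2q_0^2(2y+j_2),\nonumber\\
\ddot y&=2\gamma^2p_0^2(2x+j_1)-4\gamma^2q_0^2(2y+j_2).\label{lin}
\end{align}
We claim that it has a solution, depending linearly on $(j_1,j_2)$, with
\be
x(0)=0,\qquad\sup(|x|+|y|)\le C\sup(|j_1|+|j_2|).\label{linest}
\ee
If $\pP=\pL$, then $p_0^2=\frac12(\tau+1/\sqrt2)^{-2}$ and $q_0=z_Lp_0$. In the
variable $\tau+1/\sqrt2$ the system has the form (\ref{euler}), with $a$ replaced
by the matrix
\[
\begin{pmatrix}1+\gamma^2&1-\gamma^2\\2\gamma^2&2(1-\gamma^2)\end{pmatrix}.
\]
Its eigenvalues $2$ and $1-\gamma^2$ are distinct and non-zero. Extending the
sources by zero, we obtain a bounded solution by convolution.

If $\pP\neq\pL$, use $x$ and $\zeta=y-2\gamma^2x/(1+\gamma^2)$ as unknowns. By
(\ref{bg2}),
\[
\tau^2\ddot x-2x=o(1)(|x|+|\zeta|)+O(|j|),\qquad
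\ddot\zeta=O(\tau^{-2-\kappa})(|x|+|\zeta|+|j|).
\]
Invert the first operator by (\ref{euler}), and the second by integrating twice
from infinity. On $[\tau_1,\infty)$, for a fixed large $\tau_1$, the resulting
Neumann series converges in the supremum norm. Continue the solution to $\tau=0$
with (\ref{lin}).

In both cases $x(0)=0$ is arranged by adding a multiple of
$(1-\tau p_0S,\;1-2\gamma\tau p_0Y)$. This is the bounded homogeneous solution
generated by the scaling $(p,q)(\tau)\to\ell\,(p,q)(\ell\tau)$. The claim is
proved. By dominated convergence, bounded and locally uniform convergence of the
sources on $(0,\infty)$ implies locally uniform convergence of $(x,y)$ on
$[0,\infty)$.

\subsubsection{The fixed-point map}

Define
\be
\bar r=\frac{(1+\tau)^{1-n}}\tau,\qquad d=\frac{C_0}{m^2\bar r^2},\qquad
f_-=\big(\max\{1-d,0\}\big)^2,
\ee
where $C_0$ will be fixed shortly. Differentiation gives
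\be
d\le\tau\dot d\le2d,\qquad\tau^2\ddot d\le3d .\label{dprop}
\ee
Let $\mathcal K$ be the set of continuous functions $(j_1,j_2,\sigma,\beta,f)$ on
$(0,\infty)$ with
\be
|j_1|,\ |j_2|,\ |\sigma|,\ |\beta|\le\sqrt\epsilon,\qquad f_-\le f\le1 .
\ee
It is convex, and closed under locally uniform convergence. Given an element of
$\mathcal K$, take $(x,y)$ from (\ref{lin}), (\ref{linest}) and set
\be
\hat\vp=\vp_0-\frac{y-y(0)}{2\gamma},\qquad
U=U_0+x+\gamma(\hat\vp-\vp_0)+\sigma,\qquad R=\frac{e^\beta}\tau,\qquad r=Re^{-U}.
\label{fields}
\ee
For small $\epsilon$ we have $\frac12\le\tau R\le2$ and $c\bar r\le r\le C\bar r$,
with constants independent of $C_0$. We fix $C_0$ so that $m^2r^2d\ge20$.

\emph{The dilaton.} We have $\hat\vp(0)=0$, $\dot{\hat\vp}(\infty)=0$ and
$|\ddot{\hat\vp}|\le C(1+\tau)^{-2}$. Let $\vp$ solve
\be
\ddot\vp-\mu^2R^2r^2\vp=\ddot{\hat\vp},\qquad\vp(0)=0,\quad\dot\vp(\infty)=0 .
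\label{phidef}
\ee
For $\mu=0$ this gives $\vp=\hat\vp$. For $\mu>0$ solve the same boundary value
problem on compact intervals exhausting $(0,\infty)$. The maximum principle bounds
the solutions by $C\ln(1+\tau)$, and a subsequence converges. The condition at
infinity survives because $R^2r^2\ln(1+\tau)$ is integrable there. The solution
is unique, since a homogeneous solution which vanishes at $0$ and is positive
somewhere is eventually increasing and convex.

For $\tau\le c\mu$ we have $\mu^2R^2r^2\ge7/\tau^2$. There the operator
$-d^2/d\tau^2+\mu^2R^2r^2$, applied to $\tau^3/\mu^2$, gives at least
$\tau^3R^2r^2/7\ge c/\tau$. A second comparison, on $(0,c\mu]$, then yields
\be
|\vp|\le C\min\{\tau^3/\mu^2,\ \ln(1+\tau)\}.\label{phiest}
\ee
Put $\psi=\vp-\hat\vp$. Splitting the integral at $\mu$ and at $1$, we obtain
\be
|\psi(\tau)|=\Big|\int_0^\infty\min(\tau,\tau')\,\mu^2R^2r^2\vp\,d\tau'\Big|\le C\mu .
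\label{psiest}
\ee

\emph{The potentials.} Define $w$ by (\ref{pqw}). Since $1-f^2\le\min(1,4d)$ and
$m^2r^2\le C/d$, its triplet part is at most $C\Delta\min(d,1/d)$. By
(\ref{phiest}), its dilaton part is at most $C\min(\tau^4/\mu^2,\mu^2)$ for
$\tau\le1$, and $C\mu^2\tau^{-2n}\ln^2(1+\tau)$ for $\tau\ge1$. By (\ref{dprop}),
$\ln d$ increases at least as fast as $\ln\tau$. For $\tau\le1$, $d$ is comparable
to $\tau^2/m^2$. Hence
\be
\sup w+\int_0^\infty w\,\frac{d\tau}\tau\le C\epsilon,\qquad
\int_0^\infty R^2w\,d\tau\le C\Big(\epsilon+\frac\Delta m\Big).\label{west}
\ee
The first bound does not involve $m$. This is why no restriction on $\lambda$
arises.

\emph{The map.} We define the image of our element by
\begin{gather}
\tilde\sigma(\tau)=\int_0^\infty\min(\tau,\tau')R^2w\,d\tau',\label{m1}\\
\tilde\jmath_1=e^{2(x+\tilde\sigma-\gamma\psi)}-1-2x,\qquad
\tilde\jmath_2=e^{2(y-2\gamma\psi)}-1-2y,\label{m2}\\
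\tau^2\ddot{\tilde\beta}-2\tilde\beta=e^{2\beta}(1-\Delta f^2-2w)-1-2\beta,\label{m3}\\
-\ddot{\tilde f}+2R^2(1+m^2r^2)\tilde f=m^2R^2r^2(3f-f^3),\label{m4}
\end{gather}
taking bounded solutions in the last two lines. By (\ref{linest}),
(\ref{psiest}) and (\ref{west}), each of
$\tilde\sigma,\tilde\jmath_1,\tilde\jmath_2,\tilde\beta$ is bounded by
$C\epsilon$. This is at most $\sqrt\epsilon$ when $\epsilon_0$ is small.

In (\ref{m4}) the function $3f-f^3$ increases on $[0,1]$, and the constant $1$ is
a supersolution. The function $f_-$ is $C^1$. Where $d<1$, (\ref{dprop}) gives
\[
\tau^2\ddot f_-\ge2d^2-6d(1-d)\ge-\tfrac92(1-d)^2 .
\]
There also $m^2r^2(1-f_-^2)\ge m^2r^2d\ge20$. Therefore
\[
\ddot f_-\ge-18R^2f_-\ge R^2f_-\,[\,2-m^2r^2(1-f_-^2)\,],
\]
and $f_-$ is a subsolution of (\ref{m4}). Exhaustion by compact intervals gives a
solution with $f_-\le\tilde f\le1$. It is the only bounded solution. Indeed
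$2R^2\ge1/2\tau^2$, so a bounded homogeneous solution is dominated by every
positive multiple of $\tau^\nu+\tau^{1-\nu}$, where $\nu(\nu-1)=1/2$.

The map thus sends $\mathcal K$ into itself. For fixed $m$ and $\mu$ the
derivatives of the images are uniformly bounded on compact intervals, so the image
is relatively compact. Each step after (\ref{fields}) is a pointwise formula, an
integral with a dominated integrand, or the unique solution of a linear problem
with uniform bounds. The map is therefore continuous, and it has a fixed point.

\subsubsection{The fixed point is a monopole}

At the fixed point set $|\varsigma|=2q_0(0)e^{y(0)}$. Then (\ref{pqw}) and
(\ref{fields}) give $p=p_0e^{x+\sigma-\gamma\psi}$ and $q=q_0e^{y-2\gamma\psi}$.
By (\ref{m2}),
\[
p^2-p_0^2=p_0^2(2x+j_1),\qquad q^2-q_0^2=q_0^2(2y+j_2).
\]
So (\ref{lin}) says that $\ddot{\hat\vp}=-\gamma p^2+2\gamma q^2$ and
$\ddot U-\ddot\sigma=p^2$. With (\ref{phidef}) and (\ref{m1}) these are (\ref{eP})
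and (\ref{eU}). Equations (\ref{m3}) and (\ref{m4}) are (\ref{eR}) and (\ref{ef}).

As $\tau\to\infty$, the functions $p,q,R,u,v,K$ are $O(1/\tau)$. So is $\dot f$,
because $f$ is bounded and $\ddot f=O(\tau^{-2})$. The conserved energy of the
one-dimensional system therefore vanishes, which is (\ref{con}). The same
estimates show that (\ref{energy}) is finite. Since $r\to0$, eventually
$\ddot f\ge f/4\tau^2$, and a bounded non-negative function with this property
tends to zero.

As $\tau\to0$ we have $U,\vp,w\to0$ and $f\to1$. The small function
$\xi=\beta+\ln k$ obeys $\tau^2\ddot\xi-2\xi=O(\xi^2)+o(1)$. The convolution
formula for (\ref{euler}) gives $\limsup|\xi|\le C(\limsup|\xi|)^2$. Hence
$\xi\to0$, and then $\tau\dot\xi\to0$. Also
\be
u(0)=\int_0^\infty p^2d\tau-\int_0^\infty R^2w\,d\tau\label{massint}
\ee
is finite by (\ref{west}). It follows that
$(K-u)/R=e^{-\beta}(1-\tau\dot\beta-\tau u)\to k$, and (\ref{inf}) holds.

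Finally, $j_1$ and $j_2$ are $O(\epsilon)$ at the fixed point, and hence so are
$x$ and $y$. Since $q_0(0)=Z(\pP)$ and $\int_0^\infty p_0^2\,d\tau=X(\pP)$, the
estimates (\ref{persist}) follow from (\ref{massint}) and (\ref{west}) on
restoring $g$. This proves Result IV.

\subsection{The magnetic monopole mass}

For $\lambda=\infty$ and $\mu=0$, Eqs.~(\ref{data}) and (\ref{Xbound}) give
\be
M=2\sqrt\pi\,X\,|g|\,M_P>\frac{2\sqrt\pi\,|g|}{\sqrt{1+\gamma^2}}\,M_P .\label{mass}
\ee
The right side is the Bogomol'nyi value of \cite{bps}. It is approached as the
initial point tends to $\pE$. The locked monopole has
\be
M=\sqrt{2\pi}\,|g|\,M_P=\frac{2\sqrt\pi\,|\varsigma|}{\sqrt{1-\gamma^{-2}}}\,M_P .
\label{masslock}
\ee
Its mass is proportional to the KR charge, as anticipated in \cite{ms}, but the
scale is $M_P$ and not $\eta$.

For finite $\lambda$ the last term of (\ref{massint}) contains the negative
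contribution of the global monopole. By (\ref{persist}) the total mass is positive
when $\epsilon$ and $\eta/(\sqrt\lambda\,|g|M_P)$ are small enough.

\subsection{Magnetic Charge Quantization and the allowed Kalb-Ramond charges}

Dirac's condition is $|g|e=n_D/2$, with $n_D$ an integer. By Result I, any
non-zero KR charge requires $n_D\ge1$. For $\lambda=\infty$ and $\mu=0$, Result
III sharpens this to the necessary and sufficient condition
\be
n_D\ge\frac{2e|\varsigma|}{z_*(\gamma)} .
\ee
For $1<\gamma^2\le5/4$ the right side equals
$2\sqrt2\,e|\varsigma|/\sqrt{1-\gamma^{-2}}$. So the KR charge is bounded by the
Dirac number, but in general it is not discrete. It is discrete for the locked
monopoles, which have $e|\varsigma|=n_D\sqrt{1-\gamma^{-2}}/(2\sqrt2)$.

\section{Discussion: Consequences for Experiment}\label{s4}

We have shown that in the model (\ref{lag}) a KR charge does require a magnetic
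charge, once the core energy is finite. The axion has finite energy only if the
dilaton diverges at the centre, and only the magnetic field drives the dilaton in
that direction. This succeeds precisely when $\gamma>1$. At the string value
$\gamma=1$, finite-energy magnetic monopoles still exist by Result IV with
$\pP=\pE$, but by Result I they have no KR charge.

For $n_D=1$ and $e\simeq0.30$, Eq.~(\ref{masslock}) gives about four Planck
masses, whatever the value of $\gamma$. The bound (\ref{mass}) becomes
$M\gtrsim7\times10^{19}\,{\rm GeV}/\sqrt{1+\gamma^2}$. In the case that we have
classified, a mass below $10$~TeV therefore requires
$\gamma\gtrsim7\times10^{15}$. A low symmetry-breaking scale $\eta$ is not enough:
the dilaton must itself couple to the photon at about the TeV scale.

The analysis has several limits. Results I and II hold for all $\lambda$ and
$\mu$, but the classification is proved only for $\lambda=\infty$ and $\mu=0$.
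Result IV gives existence without uniqueness, and we have not estimated how
$\epsilon_0$ depends on $\gamma$ and $\pP$. The dilaton and the curvature diverge
at the centre, where corrections to (\ref{lag}) will matter. Our conclusions do
not cover the Born-Infeld and axion-photon terms of \cite{mst}. We have not
examined stability. It would be useful to know which of the infinitely many
monopoles with equal charges, for $\gamma^2>5/4$, are stable.

\begin{thebibliography}{99}

\bibitem{mitsou} V.~A.~Mitsou, arXiv:2605.02869.

\bibitem{dirac} P.~A.~M.~Dirac, Proc.\ Roy.\ Soc.\ A {\bf 133}, 60 (1931).

\bibitem{hp} G.~'t~Hooft, Nucl.\ Phys.\ B {\bf 79}, 276 (1974);
A.~M.~Polyakov, JETP Lett.\ {\bf 20}, 194 (1974).

\bibitem{bv} M.~Barriola and A.~Vilenkin, Phys.\ Rev.\ Lett.\ {\bf 63}, 341 (1989).

\bibitem{ms} N.~E.~Mavromatos and S.~Sarkar, Phys.\ Rev.\ D {\bf 95}, 104025 (2017)
[arXiv:1607.01315].

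\bibitem{ms2} N.~E.~Mavromatos and S.~Sarkar, Phys.\ Rev.\ D {\bf 97}, 125010 (2018)
[arXiv:1804.01702].

\bibitem{mst} N.~E.~Mavromatos, S.~Sarkar and D.~P.~Theodosopoulos, arXiv:2606.08603.

\bibitem{hl} D.~Harari and C.~Lousto, Phys.\ Rev.\ D {\bf 42}, 2626 (1990).

\bibitem{kt} D.~Kastor and J.~Traschen, Phys.\ Rev.\ D {\bf 46}, 5399 (1992)
[hep-th/9207070].

\bibitem{ghs} G.~W.~Gibbons and K.~Maeda, Nucl.\ Phys.\ B {\bf 298}, 741 (1988);
D.~Garfinkle, G.~T.~Horowitz and A.~Strominger, Phys.\ Rev.\ D {\bf 43}, 3140 (1991).

\bibitem{bps} G.~W.~Gibbons, D.~Kastor, L.~A.~J.~London, P.~K.~Townsend and
J.~Traschen, Nucl.\ Phys.\ B {\bf 416}, 850 (1994).

\bibitem{massive} R.~Gregory and J.~A.~Harvey, Phys.\ Rev.\ D {\bf 47}, 2411 (1993);
J.~H.~Horne and G.~T.~Horowitz, Nucl.\ Phys.\ B {\bf 399}, 169 (1993).

\bibitem{stw} A.~Shapere, S.~Trivedi and F.~Wilczek, Mod.\ Phys.\ Lett.\ A {\bf 6},
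2677 (1991).

\bibitem{sur} S.~Sur, S.~Das and S.~SenGupta, JHEP {\bf 0510}, 064 (2005)
[hep-th/0508150].

\bibitem{bron} K.~A.~Bronnikov, Acta Phys.\ Polon.\ B {\bf 4}, 251 (1973);
\emph{Block-orthogonal brane systems, black holes and wormholes}, hep-th/9710207.

\bibitem{cosmo} A.~P.~Billyard, A.~A.~Coley and J.~E.~Lidsey, gr-qc/9903095;
J.~Sonner and P.~K.~Townsend, hep-th/0608068 and hep-th/0703276.

\bibitem{jl} D.~D.~Joseph and T.~S.~Lundgren, Arch.\ Rational Mech.\ Anal.\ {\bf 49},
241 (1973).

\bibitem{kpp} A.~N.~Kolmogorov, I.~G.~Petrovskii and N.~S.~Piskunov, Bull.\ Moscow
Univ.\ Math.\ Mech.\ {\bf 1}, no.~6, 1 (1937).

\bibitem{teschl} G.~Teschl, \emph{Ordinary Differential Equations and Dynamical
Systems} (American Mathematical Society, 2012), Chap.~7.

\bibitem{tych} A.~Tychonoff, Math.\ Ann.\ {\bf 111}, 767 (1935).

\end{thebibliography}
\end{document}
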